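\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\usepackage[centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bM}{\overline{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title[Constant principal curvatures and constant angle]
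{On hypersurfaces of symmetric spaces with constant principal curvatures and constant angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we study hypersurfaces of symmetric spaces which have constant principal
curvatures and constant angle, that is, mutually congruent unit normal vectors.
In a product of any number of real space forms, we prove that they are isoparametric.
In a compact symmetric space of maximal rank, we prove that they are open parts of homogeneous
hypersurfaces, except possibly for one angle in $G_2/SO_4$.
Both results extend to submanifolds of any codimension.
In every symmetric space of compact or noncompact type, such hypersurfaces are isoparametric
for all but finitely many angles.
\end{abstract}

\maketitle

%========================================
\section{Introduction}\label{sect:1}

Let $\bM$ be a simply connected Riemannian symmetric space, and let $G$ be the identity component
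of its isometry group. A hypersurface of $\bM$ is called {\it isoparametric} if its nearby
parallel hypersurfaces have constant mean curvature, and {\it homogeneous} if it is an orbit of a
subgroup of $G$. A homogeneous hypersurface is isoparametric and has constant principal curvatures.
By a theorem of Cartan, these two properties are equivalent in real space forms (see \cite{CR}).

In other spaces their relation is less clear. Wang \cite{W} found isoparametric hypersurfaces
of $\C P^n$ whose principal curvatures are not constant. In the opposite direction, Kimura \cite{Ki}
and Berndt \cite{B} proved that Hopf hypersurfaces of $\C P^n$ and $\C H^n$ with constant
principal curvatures are open parts of homogeneous ones. Rodr\'iguez-V\'azquez \cite{RV} constructed
a non-isoparametric hypersurface with constant principal curvatures, but his ambient space is not
symmetric. This leaves the following problem (see \cite{DDS} for a survey of the subject).

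\vskip 2mm
\noindent {\bf Problem} Is every hypersurface of a symmetric space with constant principal
curvatures isoparametric? In which spaces is it an open part of a homogeneous hypersurface?
\vskip 2mm

When the rank of $\bM$ is at least two, a hypersurface has a first order invariant, namely the
$G$-orbit of its unit normal vector. We say that the hypersurface has {\it constant angle} if this
orbit does not depend on the point. Every homogeneous hypersurface has constant angle.
In a product of two space forms, the condition means that the usual product angle function is
constant. Hypersurfaces with constant principal curvatures and constant angle were classified by
Urbano \cite{Ur} in $\mathbb{S}^2\times\mathbb{S}^2$ and by Gao, Ma and Yao \cite{GMY} in
$\mathbb{H}^2\times\mathbb{H}^2$. Their classification in $\mathbb{H}^m\times\mathbb{H}^n$ is a step
in the recent work of Li, Tan and Yao \cite{LTY}. For isoparametric hypersurfaces in products of two
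space forms, see also \cite{CLY} and its references. All these works concern two factors of rank one.
The purpose of this paper is to treat the constant angle case of the Problem in arbitrary rank.

For two factors, a constant angle produces a direction in the kernel of the shape operator,
tangent to ambient geodesics. This fact is used in \cite{GMY,Ur}. In general, the hypersurface
contains a hyperplane of every flat through a normal vector (see Section \ref{sect:4}).
Along this hyperplane, the characteristic polynomial of the shape operator is given by an explicit
sum of exponentials. If the principal curvatures are constant, then all coefficients of this sum
are multiples of one polynomial with real roots. Our results follow from a study of these coefficients.

The method works in any codimension. For a submanifold $M$, let $\nu^1M$ be its unit normal bundle
if the codimension is at least two, and the image of a chosen unit normal field if $M$ is a
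hypersurface. We say that $M$ has {\it constant principal curvatures} if the characteristic
polynomial of the shape operator $A_\xi$ does not depend on $\xi\in\nu^1M$. In codimension at least
two, these are the CPC submanifolds of Berndt and Sanmart\'in-L\'opez \cite{BSL}.
We say that $M$ has {\it constant angle} if $\nu^1M$ lies in one orbit of $G$.
Tubes around $M$ are also called parallel hypersurfaces.

First, let
\begin{equation}\label{eqn:1.1}
\bM=Q_0\times Q_1\times\cdots\times Q_s,
\end{equation}
where $Q_0=\R^{d_0}$, $d_0\geq0$, and $Q_i$ ($i\geq1$) is the simply connected space form of
dimension $d_i\geq2$ and curvature $\epsilon_i\neq0$. Here constant angle means that the lengths
$c_i=|\xi_i|$ of the components of $\xi\in\nu^1M$ are constant.

\begin{theorem}\label{thm:1.1}
Let $M$ be a submanifold of a product \eqref{eqn:1.1} of real space forms, with constant principal
curvatures and constant angle. Then,
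\begin{enumerate}
\item[(1)]
all nearby parallel hypersurfaces of $M$ have constant principal curvatures; in particular,
$M$ is isoparametric if it is a hypersurface;
\item[(2)]
if $c_i\neq0$ for some spherical factor, then $c_i=0$ for all Euclidean and hyperbolic factors,
and the nonzero $c_i$ are proportional to the numbers $(d_i-1)\sqrt{\epsilon_i}$.
\end{enumerate}
\end{theorem}

Next, a space $\bM$ of compact type has {\it maximal rank} if its rank equals that of $G$.
These spaces are the products of the following ones:
\begin{gather*}
SU_n/SO_n,\quad Sp_n/U_n,\quad SO_{2n}/SO_nSO_n,\quad SO_{2n+1}/SO_nSO_{n+1},\\
E_6/Sp_4,\quad E_7/SU_8,\quad E_8/Spin_{16},\quad F_4/Sp_3Sp_1,\quad G_2/SO_4.
\end{gather*}
We call a unit vector {\it exceptional} if it is tangent to a factor $G_2/SO_4$ and congruent to a
multiple of a short root. For these spaces we obtain a theorem of Kimura's type.

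\begin{theorem}\label{thm:1.2}
Let $\bM$ be a symmetric space of compact type and maximal rank, and let $M$ be a submanifold whose
unit normal vectors are not exceptional. Then $M$ has constant principal curvatures and constant
angle if and only if it is an open part of an orbit of a cohomogeneity one action of a closed
connected subgroup of $G$.
\end{theorem}

\begin{remark}\label{rem:1.1}
Kollross \cite{Ko} classified the cohomogeneity one actions on irreducible symmetric spaces of
compact type. So, for irreducible $\bM$, Theorem \ref{thm:1.2} is an explicit classification.
In Theorems \ref{thm:1.1} and \ref{thm:1.2}, we do not assume that $M$ is complete or curvature-adapted, and we put no
restriction on the number or the multiplicities of the principal curvatures.
\end{remark}

Finally, let $\bM$ be any space of compact or noncompact type, with positive restricted roots
$\Delta^+$ and multiplicities $m_\alpha$. We call a unit vector {\it resonant} if it is congruent
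to a multiple of a nonzero vector
$$
\sum_{\alpha\in\Delta^+}k_\alpha\alpha,\qquad k_\alpha\in\Z,\quad |k_\alpha|\leq m_\alpha .
$$
There are only finitely many $G$-orbits of resonant unit vectors. For all other angles, constant mean
curvature is enough.

\begin{theorem}\label{thm:1.3}
Let $\bM$ be a symmetric space of compact or noncompact type, and let $M$ be a hypersurface with
constant mean curvature $h$ and constant angle. If the unit normal vectors are not resonant, then
$\bM$ is of noncompact type and all nearby parallel hypersurfaces have mean curvature $h$.
In particular, $M$ is isoparametric.
\end{theorem}

\begin{remark}\label{rem:1.2}
We do not solve the Problem in full, since all three theorems assume constant angle.
Under this assumption, the first question is answered for all products of real space forms.
In the other spaces of compact or noncompact type it is reduced to finitely many angles,
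and Theorem \ref{thm:1.2} settles these in compact spaces of maximal rank, apart from the exceptional
angle. In rank one every unit vector is resonant, and our results say nothing new there.
\end{remark}

The paper is organized as follows. Section \ref{sect:2} fixes the notation for normal bundles and
roots. Section \ref{sect:3} gives examples, two of which show the role of the hypotheses.
In Section \ref{sect:4}, we compute the characteristic polynomial of the shape operator along flats.
Theorem \ref{thm:1.1} is proved in Section \ref{sect:5}, and Theorems \ref{thm:1.2} and \ref{thm:1.3}
are proved in Section \ref{sect:6}.

%========================================
\section{Preliminaries}\label{sect:2}

\subsection{Unit normal bundles and parallel hypersurfaces}\label{sect:2.1}~

Submanifolds are connected and embedded, so $\nu^1M$ is connected.
We write a tangent vector of $T\bM$ as a pair $(Y,Z)$, where $Y$ is the velocity of the foot point
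and $Z$ is the covariant derivative. By the Weingarten formula, for $\xi\in\nu^1M$ with foot point $q$,
\begin{equation}\label{eqn:2.1}
T_\xi\nu^1M=\{(Y,\eta-A_\xi Y)\mid Y\in T_qM,\ \eta\in\nu_qM\ominus\R\xi\}.
\end{equation}

Let $\phi_r$ be the geodesic flow. Statements about parallel hypersurfaces are local: we restrict to
a relatively compact open subset of $\nu^1M$ and take $r\neq0$ small. Then $\phi_r(\nu^1M)$ is a
unit normal field of a hypersurface $M_r$. Its shape operator $A_r$ satisfies the Riccati equation
(see \cite{BCO}), whose trace is
\begin{equation}\label{eqn:2.2}
\frac{d}{dr}\tr A_r=|A_r|^2+{\rm Ric}(\phi_r\xi,\phi_r\xi).
\end{equation}

\subsection{Restricted roots}\label{sect:2.2}~

In this subsection $\bM=G/K$ is of compact or noncompact type. We refer to \cite{H} for the standard
facts. Let $\fg=\fk\oplus\fp$ be the decomposition given by the involution $\sigma$, and extend the
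metric of $\fp=T_o\bM$ to a nondegenerate $\sigma$-invariant and $\ad$-invariant form
$\langle\cdot,\cdot\rangle$ on $\fg$. Fix a unit vector $\xi\in\fp$ and a maximal abelian subspace
$\fa\subset\fp$ containing it. We identify $\fa$ with its dual, and we put
$$
\fa'=\fa\ominus\R\xi,\qquad \fz=\ker\ad\xi,\qquad \fz'=\fz\ominus\R\xi,\qquad \fm=[\xi,\fg].
$$
Let $\varepsilon=\ii=\sqrt{-1}$ in the compact case and $\varepsilon=1$ in the noncompact case.
For a restricted root $\alpha$, let $\fg_\alpha\subset\fg_\C$ be the subspace on which
$\ad H=\varepsilon\alpha(H)$ for all $H\in\fa$. It has dimension $m_\alpha$, and
$\fm_\C=\bigoplus_{\alpha(\xi)\neq0}\fg_\alpha$. The form
$$
\omega(X,X')=\langle\xi,[X,X']\rangle
$$
is symplectic on $\fm$ and invariant under $\ad\fa$. For $x\in\C$ we define
\begin{equation}\label{eqn:2.3}
F_x:\fm_\C\to(\fm\cap\fp)_\C,\qquad F_x(X)=xX_\fp+[X_\fk,\xi].
\end{equation}
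If $X\in\fg_\alpha$, then $[\xi,X_\fk]=\varepsilon\alpha(\xi)X_\fp$, and hence
\begin{equation}\label{eqn:2.4}
F_x(X)=(x-\varepsilon\alpha(\xi))X_\fp .
\end{equation}
For a linear form $\mu$ on $\fa'$, let $\fm_\mu$ be the sum of all $\fg_\alpha$ with
$\alpha(\xi)\neq0$ and $\alpha|_{\fa'}=\mu$.

\begin{lemma}\label{lemma:2.1}
If $\bM$ is of compact type and maximal rank and $\xi$ is not exceptional, then
$\dim\fm_\mu\leq2$ for all $\mu$.
\end{lemma}

\begin{proof}
The root system is reduced and all multiplicities are one. The roots that occur in $\fm_\mu$ lie on
an affine line parallel to $\xi$. If $\mu=0$, there are at most two of them.
Suppose that $\mu\neq0$ and that there are three. They span a plane containing $\xi$, and the roots
in this plane form a system of type $A_1\times A_1$, $A_2$, $B_2$ or $G_2$.

In the first two types the roots lie on an ellipse, so no three are collinear.
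In type $B_2$, a line which misses the origin and contains three roots is a side of the square
formed by the long roots. Its middle root is orthogonal to $\xi$, so it does not occur in $\fm_\mu$.
In type $G_2$, such a line is parallel to a short root. A subsystem of type $G_2$ is an
irreducible component, so $\xi$ is exceptional. In each case we get a contradiction.
\end{proof}

%========================================
\section{Examples of submanifolds with constant angle}\label{sect:3}

The first two examples are well known. They show that Theorem \ref{thm:1.1} has content for any
number of factors.

\begin{example}\label{E1}
In \eqref{eqn:1.1}, let all $\epsilon_i<0$. Let $b_i$ be a Busemann function of $Q_i$, and choose
$c_i\geq0$ with $\sum c_i^2=1$ (and $c_0=0$ if $d_0=0$). The hypersurface $\sum c_ib_i=0$ is
homogeneous. Its angle is $(c_0,\ldots,c_s)$, and for a suitable unit normal its nonzero principal
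curvatures are the nonzero numbers $c_i\sqrt{-\epsilon_i}$, $i\geq1$.
\end{example}

\begin{example}\label{E2}
Regard $\mathbb{S}^3$ as the group of unit quaternions. For $|u|<1$, the hypersurface
${\rm Re}(x_1\cdots x_s)=u$ of $(\mathbb{S}^3)^s$ is an orbit of the action
$x_i\mapsto g_ix_ig_{i+1}^{-1}$, where $g_{s+1}=g_1$. All $c_i$ are equal to $1/\sqrt{s}$,
as Theorem \ref{thm:1.1}(2) requires.
\end{example}

\begin{example}[\cite{Ur}]\label{E3}
Fix $e\in\mathbb{S}^2$. The regular part of
$\{(y,z)\in\mathbb{S}^2\times\mathbb{S}^2\mid d(y,e)=d(z,e)\}$ has constant angle
$c_1=c_2=1/\sqrt2$. Its principal curvatures are $0$ and $\pm\cot d(y,e)/\sqrt2$.
So it is minimal, but by \eqref{eqn:2.2} it is not isoparametric.
Thus constant mean curvature is not enough in Theorems \ref{thm:1.1} and \ref{thm:1.2}, and resonant angles
must be excluded in Theorem \ref{thm:1.3}.
\end{example}

\begin{example}\label{E4}
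A point of $\mathbb{S}^2\times\mathbb{S}^2$ trivially has constant principal curvatures, but its tubes
do not have constant mean curvature. Thus, in higher codimension, the angle condition cannot be
removed from Theorems \ref{thm:1.1} and \ref{thm:1.2}.
\end{example}

%========================================
\section{The characteristic polynomial along flats}\label{sect:4}

Throughout this section, $M$ has constant angle, and $\cO\subset T\bM$ is the $G$-orbit containing
$\nu^1M$. For $\xi\in\cO$ with foot point $q$, let $D_\xi\subset T_q\bM$ be the tangent space at $\xi$
of $\cO\cap T_q\bM$, and let $E_\xi$ be the orthogonal complement of $\R\xi\oplus D_\xi$.

\begin{lemma}\label{lemma:4.1}
For every $\xi\in\nu^1M$, the following statements hold:
\begin{enumerate}
\item[(1)] $E_\xi\subset T_qM$ and $A_\xi E_\xi=0$.
\item[(2)] $T_\xi\nu^1M=(E_\xi\times0)\oplus\cL_\xi$, where $\cL_\xi\subset D_\xi\times D_\xi$ has
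dimension $\dim D_\xi$.
\item[(3)] The determinant of the map $\cL_\xi\to D_\xi$, $(Y,Z)\mapsto xY+Z$, in any bases, is a
nonzero constant multiple of
$$
p_\xi(x)=x^{-\dim E_\xi}\det(x-A_\xi).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Parallel translation in a symmetric space is induced by elements of $G$, so it preserves $\cO$.
Hence $Z\in D_\xi$ for every $(Y,Z)\in T_\xi\nu^1M$. By \eqref{eqn:2.1}, $D_\xi$ contains
$\nu_qM\ominus\R\xi$ and the image of $A_\xi$. This proves (1). It also gives (2), with
$$
\cL_\xi=\{(Y,\eta-A_\xi Y)\mid Y\in T_qM\cap D_\xi,\ \eta\in\nu_qM\ominus\R\xi\}.
$$
The map in (3) sends $(Y,\eta)$ to $(x-A_\xi)Y+\eta$, and (3) follows.
\end{proof}

If $M$ has constant principal curvatures, then $p_\xi$ is a fixed monic polynomial $p$,
and {\it all roots of $p$ are real}. Note also that $\phi_r$ preserves $\cO$, so Lemma \ref{lemma:4.1}
applies to the parallel hypersurfaces.

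\subsection{Products of real space forms}\label{sect:4.1}~

Let $\bM$ be as in \eqref{eqn:1.1}. We call the factor $Q_i$ {\it active} if $c_i\neq0$.
From now on, the index $i$ runs only over the active factors. We write
$$
\xi_i=c_i\nu_i,\qquad m_i=d_i-1,\qquad D_i=TQ_i\ominus\R\nu_i,\qquad c=(c_i).
$$
Then $D_\xi=\bigoplus D_i$, and $E_\xi$ is spanned by the inactive factors and the vectors
$\sum t_i\nu_i$ with $\langle t,c\rangle=0$. For $i\geq1$ we put
$$
\kappa_i=\sqrt{-\epsilon_i}\in\R_{>0}\cup\ii\R_{>0},\qquad a_i=c_i\kappa_i .
$$
Note that $a_i+a_l\neq0$ for all $i,l\geq1$. For an integer vector $j=(j_i)_{i\geq1}$ with
$0\leq j_i\leq m_i$, we define
$$
\lambda_j(t)=\sum_{i\geq1}(2j_i-m_i)\kappa_it_i,\qquad
p_j(x)=\prod_{i\geq1}(x+a_i)^{j_i}(x-a_i)^{m_i-j_i}.
$$
Then $p_j$ is monic, and
\begin{equation}\label{eqn:4.1}
\lambda_j(c)\ \text{is the coefficient of}\ x^{\deg p_j-1}\ \text{in}\ p_j .
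\end{equation}

For a real vector $t=(t_i)$, let $\psi_t:\cO\to\cO$ move each active component by the distance $t_i$
along the geodesic of $Q_i$ with direction $\nu_i$. Thus $\psi_{rc}=\phi_r$.
We identify tangent spaces along these geodesics by parallel translation.
Then $d\psi_t$ is the identity on $E_\xi\times0$, and it maps $D_\xi\times D_\xi$ to itself.
Write $d\psi_t(Y,Z)=(Y(t),Z(t))$. For a fixed $\xi\in\nu^1M$ and fixed bases, let
$$
P(t,x)=\det\big(\cL_\xi\ni(Y,Z)\mapsto xY(t)+Z(t)\in D_\xi\big).
$$

\begin{proposition}\label{prop:4.2}
The function $P$ has the following properties:
\begin{enumerate}
\item[(1)] If $t$ is small and $\langle t,c\rangle=0$, then $\psi_t\xi\in\nu^1M$, and $P(t,\cdot)$ is
a nonzero multiple of $p_{\psi_t\xi}$.
\item[(2)] For small $r\neq0$, the characteristic polynomial of the shape operator of $M_r$ at
$\phi_r\xi$ is a nonzero multiple of $x^{\dim E_\xi}P(rc,x)$.
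\item[(3)] If $Q_0$ is not active, then there are constants $C_j\in\C$ such that
\begin{equation}\label{eqn:4.2}
P(t,x)=\sum_jC_j\,e^{\lambda_j(t)}p_j(x).
\end{equation}
If $Q_0$ is active, then there are polynomials $f_j$ such that
\begin{equation}\label{eqn:4.3}
P(t,x)=\sum_je^{\lambda_j(t)}p_j(x)\,x^{m_0}f_j\Big(\frac1x+\frac{t_0}{c_0}\Big).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The flow $u\mapsto\psi_{ut}$ is generated by the vector field $(\sum t_i\nu_i,0)$ on $\cO$.
If $\langle t,c\rangle=0$, this field is tangent to $\nu^1M$ by Lemma \ref{lemma:4.1}(2).
So, for small $t$, the map $\psi_t$ sends a neighborhood of $\xi$ in $\nu^1M$ into $\nu^1M$,
and $d\psi_t\cL_\xi=\cL_{\psi_t\xi}$. Now (1) follows from Lemma \ref{lemma:4.1}(3).
The same lemma, applied to $M_r$, gives (2).

For (3), we solve the Jacobi equation in each factor. For $i\geq1$, the $D_i$-components are
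$$
Y_i(t)=\cosh(\kappa_it_i)Y_i+\frac{\sinh(\kappa_it_i)}{a_i}Z_i,\qquad
Z_i(t)=a_i\sinh(\kappa_it_i)Y_i+\cosh(\kappa_it_i)Z_i .
$$
Therefore
\begin{equation}\label{eqn:4.4}
xY_i(t)+Z_i(t)=\frac{e^{\kappa_it_i}(x+a_i)}{2}\Big(Y_i+\frac{Z_i}{a_i}\Big)
+\frac{e^{-\kappa_it_i}(x-a_i)}{2}\Big(Y_i-\frac{Z_i}{a_i}\Big).
\end{equation}
In the Euclidean factor, we have
$xY_0(t)+Z_0(t)=x\big(Y_0+(\tfrac1x+\tfrac{t_0}{c_0})Z_0\big)$.
There are $m_i$ rows of the determinant belonging to $D_i$. Expanding multilinearly in the rows,
we obtain \eqref{eqn:4.2} and \eqref{eqn:4.3}.
\end{proof}

\subsection{Spaces of compact or noncompact type}\label{sect:4.2}~

We use the notation of Section \ref{sect:2.2}, with $\xi\in\fp\cap\cO$.
Then $D_\xi=\fm\cap\fp$ and $E_\xi=\fz'\cap\fp$. The map $G\to\cO$, $g\mapsto g_*\xi$, is a fibre
bundle. So
$$
\widetilde{M}=\{g\in G\mid g_*\xi\in\nu^1M\}
$$
is a submanifold of $G$. Let $\fl(g)\subset\fg$ be the left translate of $T_g\widetilde{M}$ to the identity.

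\begin{proposition}\label{prop:4.3}
For every $g\in\widetilde{M}$, the following statements hold:
\begin{enumerate}
\item[(1)] $\fl(g)=\fz'\oplus\cL(g)$, where $\cL(g)$ is a Lagrangian subspace of $(\fm,\omega)$.
\item[(2)] The determinant of $F_x$ on $\cL(g)$ is a nonzero multiple of $p_{g_*\xi}(x)$.
\item[(3)] For small $H\in\fa'$, we have $g\exp H\in\widetilde{M}$ and
$\cL(g\exp H)=e^{-\ad H}\cL(g)$.
\end{enumerate}
\end{proposition}

\begin{proof}
After translation by $g^{-1}$, the differential of $G\to\cO$ at $g$ is
$X\mapsto(X_\fp,[X_\fk,\xi])$. It maps $\fz'$ onto $E_\xi\times0$, and its kernel is
$\fz\cap\fk\subset\fz'$. It maps $\fm$ isomorphically onto $D_\xi\times D_\xi$.
If $X,X'\in\fm$ correspond to $(Y,Z)$ and $(Y',Z')$, then
$$
\omega(X,X')=\langle Z',Y\rangle-\langle Z,Y'\rangle,\qquad F_x(X)=xY+Z .
$$
The first expression vanishes on pairs of the form \eqref{eqn:2.1}, because the shape operator is
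symmetric. So (1) and (2) follow from Lemma \ref{lemma:4.1}.

By (1), the left invariant vector field of $H\in\fa'\subset\fz'$ is tangent to $\widetilde{M}$.
Its flow is right multiplication by $\exp(uH)$, which therefore preserves $\widetilde{M}$ locally.
In the left trivialization, the differential of this flow is $e^{-u\ad H}$.
This map preserves $\fz'$ and $\fm$, and (3) follows.
\end{proof}

%========================================
\section{Proof of Theorem \ref{thm:1.1}}\label{sect:5}

Fix $\xi\in\nu^1M$. By Proposition \ref{prop:4.2}(1),
\begin{equation}\label{eqn:5.1}
P(t,\cdot)\in\C\,p\qquad\text{for all small $t$ with }\langle t,c\rangle=0 .
\end{equation}
The expansion of $P$ in Proposition \ref{prop:4.2}(3) may depend on $\xi$.
We will show that, up to a scalar factor, $P(rc,\cdot)$ depends only on $r$, on $p$ and on the constants
$c_i,\epsilon_i,d_i$. By Proposition \ref{prop:4.2}(2), this proves assertion (1).
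We divide the discussion into three cases.

\vskip 1mm
{\bf Case-i}: $Q_0$ is the only active factor.

Here \eqref{eqn:4.3} reads $P(rc,x)=x^{m_0}f(x^{-1}+r)$. Setting $r=0$, we see that $p$ determines $f$
up to a scalar. This proves (1), and there is nothing to prove for (2).

\vskip 1mm
{\bf Case-ii}: $Q_0$ and at least one other factor are active.

The $t_i$ with $i\geq1$ are coordinates on the hyperplane $\langle t,c\rangle=0$, and $t_0$ is a
nonzero linear function there. So the $\lambda_j$ restrict to pairwise distinct linear forms.
Exponentials of distinct linear forms are linearly independent over the polynomials.
Hence \eqref{eqn:4.3} and \eqref{eqn:5.1} imply that
\begin{equation}\label{eqn:5.2}
p_j(x)\,x^{m_0}f_j(x^{-1}+u)\in\C\,p(x)\qquad\text{for all $j$ and all }u .
\end{equation}
Suppose that $f_j\neq0$. By \eqref{eqn:5.2}, the quotient $f_j(y+u)/f_j(y)$ does not depend on $y$.
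Letting $y\to\infty$, we see that it equals $1$. So $f_j$ is constant, and $p=x^{m_0}p_j$.

Thus all $j$ that occur in \eqref{eqn:4.3} have the same $p_j$. By \eqref{eqn:4.1}, they also have
the same $\lambda_j(c)$. It follows that $P(rc,\cdot)$ is a multiple of $p$, which proves (1).

If a spherical factor $Q_i$ were active, then $m_i\geq1$ and one of the non-real numbers $\pm a_i$
would be a root of $p=x^{m_0}p_j$. This is impossible, so (2) holds.

\vskip 1mm
{\bf Case-iii}: $Q_0$ is not active.

The forms $\lambda_j$ and $\lambda_{j'}$ agree on the hyperplane $\langle t,c\rangle=0$ if and only
if $j-j'$ belongs to the group
$$
\Gamma=\{k=(k_i)\mid k_i\in\Z,\ (k_i\kappa_i)\in\C\,c\}.
$$
By \eqref{eqn:4.2} and \eqref{eqn:5.1}, for every coset $J$ of $\Gamma$ we have
\begin{equation}\label{eqn:5.3}
P_J:=\sum_{j\in J}C_jp_j\in\C\,p ,
\end{equation}
where $C_j=0$ unless $0\leq j_i\leq m_i$ for all $i$.

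If $\Gamma=0$, then $p_j=p$ whenever $C_j\neq0$. As in {\bf Case-ii}, it follows that $P(rc,\cdot)$ is a
multiple of $p$ and that no spherical factor is active.

Now let $\Gamma\neq0$. A nonzero element $k\in\Gamma$ satisfies $k_i\kappa_i=\zeta c_i$ with $\zeta\neq0$.
So the $\kappa_i$ are all real or all imaginary, and $\Gamma=\Z k$ for a vector $k$ with all $k_i>0$.
Put
$$
R(x)=\prod_i\Big(\frac{x+a_i}{x-a_i}\Big)^{k_i}.
$$
Since $a_i+a_l\neq0$, the rational function $R$ has a zero at each $-a_i$ and a pole at each $a_i$.
In particular, it is not constant.

Consider a coset $J$ on which the coefficients $C_j$ do not all vanish. Let $j\in J$ be its smallest
element with $C_j\neq0$. Since $p_{j+k}=p_jR$, we have
\begin{equation}\label{eqn:5.4}
P_J=p_j\,\Phi_J(R),\qquad \Phi_J(w)=\sum_{l\geq0}C_{j+lk}\,w^l,\qquad \Phi_J(0)\neq0 .
\end{equation}
Thus $P_J\neq0$, and by \eqref{eqn:5.3} it is a nonzero multiple of $p$.
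Let $a$ be one of the numbers $a_i$. Since $R(-a)=0$, equation \eqref{eqn:5.4} gives
\begin{equation}\label{eqn:5.5}
{\rm ord}_{-a}\,p=\sum_{i:\,a_i=a}j_i .
\end{equation}
These sums determine $p_j$. Hence $p_j$ is a polynomial $p_*$ which depends on $p$, but not on $J$
or on $\xi$. By \eqref{eqn:4.1}, the number $\lambda_*=\lambda_j(c)$ is also independent of $J$ and $\xi$.

As $R$ is not constant, there is a unique polynomial $\Phi$ with $p=p_*\Phi(R)$.
By \eqref{eqn:5.4}, we have $\Phi_J=\gamma_J\Phi$ for a constant $\gamma_J$. Put $\beta=2\sum k_ia_i$, so that
$\lambda_{j+lk}(c)=\lambda_*+l\beta$. Then \eqref{eqn:4.2} becomes
\begin{equation}\label{eqn:5.6}
P(rc,x)=\Big(\sum_J\gamma_J\Big)\,e^{r\lambda_*}\,p_*(x)\,\Phi\big(e^{r\beta}R(x)\big).
\end{equation}
Only the scalar $\sum_J\gamma_J$ depends on $\xi$. This proves (1).

Finally, suppose that a spherical factor is active. Then all $\kappa_i$ are imaginary, so all active
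factors are spheres. The numbers $\pm a_i$ are not real, so they are not roots of $p$.
By \eqref{eqn:5.5}, we get $j=0$. Let $\ell=\deg\Phi$. Since $C_{\ell k}\neq0$, we have
$\ell k_i\leq m_i$ for all $i$. Comparing orders at $a$ in \eqref{eqn:5.4}, we obtain
$$
0={\rm ord}_a\,p=\sum_{i:\,a_i=a}(m_i-\ell k_i).
$$
Therefore $m_i=\ell k_i$ for all $i$. By the definition of $\Gamma$, the $c_i$ are proportional to
the numbers $m_i\sqrt{\epsilon_i}$. This proves (2) and completes the proof of Theorem \ref{thm:1.1}.
\qed

\begin{remark}\label{rem:5.1}
Formula \eqref{eqn:5.6} gives the principal curvatures of the parallel hypersurfaces explicitly.
We cannot follow each principal curvature separately along the normal geodesics, as in a space form,
because the shape operator need not commute with the normal Jacobi operator.
\end{remark}

%========================================
\section{Proofs of Theorems \ref{thm:1.2} and \ref{thm:1.3}}\label{sect:6}

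\subsection{Compact symmetric spaces of maximal rank}\label{sect:6.1}~

Let $\bM$ be of compact type and maximal rank. Let $M$ have constant principal curvatures and
constant angle, and assume that $\xi$ is not exceptional. We choose generators $E_\alpha$ of the
root spaces $\fg_\alpha$ such that
$$
\sigma E_\alpha=-E_{-\alpha},\qquad \langle E_\alpha,E_{-\alpha}\rangle=1 .
$$
Put $e_\alpha=(E_\alpha)_\fp$, so that $e_\alpha=e_{-\alpha}$. The vectors $e_\alpha$ with
$\alpha(\xi)>0$ form a basis of $(\fm\cap\fp)_\C$. By \eqref{eqn:2.4},
\begin{equation}\label{eqn:6.1}
F_x(E_\alpha)=(x-\ii\alpha(\xi))e_\alpha,\qquad \omega(E_\alpha,E_{-\alpha})=\ii\alpha(\xi).
\end{equation}
For a complex Lagrangian subspace $V\subset\fm_\C$, let $\delta_V(x)$ be the determinant of $F_x|_V$.
It is a polynomial defined up to a nonzero scalar. If $V$ is invariant under $\ad\fa'$, we write
$V=\bigoplus_\mu V_\mu$ with $V_\mu\subset\fm_\mu$.

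\begin{lemma}\label{lemma:6.1}
Let $V\subset\fm_\C$ be a Lagrangian subspace invariant under $\ad\fa'$. Then,
\begin{enumerate}
\item[(1)] $\delta_V\neq0$;
\item[(2)] if all roots of $\delta_V$ are real, then $\dim V_\mu=\dim V_{-\mu}$ for all $\mu$;
\item[(3)] only finitely many such $V$ have $\delta_V$ proportional to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The form $\omega$ pairs $\fm_\mu$ only with $\fm_{-\mu}$. So $V_{-\mu}$ is the annihilator of $V_\mu$
in $\fm_{-\mu}$. By \eqref{eqn:6.1}, $\delta_V$ is a product with one factor for each unordered pair
$\{\mu,-\mu\}$ with $\fm_\mu\neq0$. By Lemma \ref{lemma:2.1}, there are three kinds of factors.

(a) Let $\mu\neq0$, and let one of $V_{\pm\mu}$ be zero. After a change of sign, we have $V_\mu=\fm_\mu$ and
$V_{-\mu}=0$. The factor is $\prod(x-\ii\alpha(\xi))$, taken over the roots in $\fm_\mu$.
It is nonzero and has a non-real root.

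(b) Let $\mu\neq0$, and let both $V_{\pm\mu}$ be nonzero. Then $\fm_\mu=\C E_\alpha\oplus\C E_\beta$,
and $V_{\pm\mu}$ are lines. The numbers $a=\alpha(\xi)$ and $b=\beta(\xi)$ are nonzero. They are distinct,
since $\alpha\neq\beta$ agree on $\fa'$. By \eqref{eqn:6.1}, we can write
$$
V_\mu=\C(uE_\alpha+vE_\beta),\qquad V_{-\mu}=\C(bvE_{-\alpha}-auE_{-\beta}).
$$
Up to sign, the factor is
$$
au^2(x-\ii a)(x+\ii b)+bv^2(x+\ii a)(x-\ii b).
$$
The two quadratics here equal $x^2+ab\mp\ii(a-b)x$, so they are linearly independent.
Hence the factor is nonzero, and it determines $[u^2:v^2]$.

(c) Let $\mu=0$. Then $\fm_0=\C E_\alpha\oplus\C E_{-\alpha}$ and $V_0=\C(uE_\alpha+vE_{-\alpha})$.
The factor is $u(x-\ii a)+v(x+\ii a)$, where $a=\alpha(\xi)\neq0$. It is nonzero, and it determines $[u:v]$.

This proves (1). If all roots of $\delta_V$ are real, then (a) does not occur, and (2) follows.
In the situation of (3), each factor is of kind (b) or (c) and divides $p$. Up to scalars, $p$ has
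finitely many divisors. So there are finitely many choices for each $V_\mu$.
\end{proof}

The next step is the standard degeneration of a subspace to a fixed point of a torus action on a
Grassmannian (cf. \cite{GGMS}).

\begin{lemma}\label{lemma:6.2}
For every $g\in\widetilde{M}$, the subspace $\cL(g)$ is invariant under $\ad\fa'$.
\end{lemma}

\begin{proof}
Let $N=\dim\cL(g)$, and let $\Omega\in\Lambda^N\fm_\C$ be the Pl\"ucker vector of $\cL(g)$.
Decompose $\Omega=\sum_\lambda\Omega_\lambda$ into nonzero weight vectors, where $H\in\fa'$ acts on
$\Omega_\lambda$ by $\ii\lambda(H)$. We regard $\Lambda^NF_x$ as a linear map $\Theta$ from
$\Lambda^N\fm_\C$ to the polynomials in $x$. By (2) and (3) of Proposition \ref{prop:4.3},
$$
\sum_\lambda e^{-\ii\lambda(H)}\,\Theta(\Omega_\lambda)\in\C\,p\qquad\text{for all small }H\in\fa'.
$$
Since distinct exponentials are linearly independent, we get
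\begin{equation}\label{eqn:6.2}
\Theta(\Omega_\lambda)\in\C\,p\qquad\text{for every }\lambda .
\end{equation}

Choose $H\in\fa'$ such that the values $\lambda(H)$ are pairwise distinct, and let $\lambda_+$ be the
weight with the largest value. For real $u$, the map $e^{-\ii u\ad H}$ preserves $\omega$, and
$$
\lim_{u\to+\infty}e^{-u\lambda_+(H)}\,e^{-\ii u\ad H}\,\Omega=\Omega_{\lambda_+}.
$$
The Lagrangian Grassmannian is closed in $\mathbb{P}(\Lambda^N\fm_\C)$. So $\Omega_{\lambda_+}$ is the
Pl\"ucker vector of a Lagrangian subspace $V$. As it is a weight vector, $V$ is invariant under $\ad\fa'$.

By Lemma \ref{lemma:6.1}(1), we have $\delta_V\neq0$. By \eqref{eqn:6.2}, $\delta_V$ is therefore a
nonzero multiple of $p$, and all its roots are real. Now Lemma \ref{lemma:6.1}(2) gives
$$
\lambda_+=\sum_\mu(\dim V_\mu)\,\mu=0 .
$$
Replacing $H$ by $-H$, we see that the weight with the smallest value is also $0$.
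Hence $\Omega$ has only one weight, and the lemma follows.
\end{proof}

\vskip 1mm
\noindent{\bf Completion of the proof of Theorem \ref{thm:1.2}}.

For a cohomogeneity one action, the group is transitive on the unit normal bundle of each orbit of
codimension at least two, and on each connected component of the unit normal bundle of an orbit of codimension one.
This gives one implication.

Conversely, let $M$ have constant principal curvatures and constant angle.
Let $\widetilde{M}_0$ be a connected component of $\widetilde{M}$. It maps onto $\nu^1M$, because
$\widetilde{M}$ is a fibre bundle over this connected manifold. By Lemma \ref{lemma:6.2},
Proposition \ref{prop:4.3}(2) and Lemma \ref{lemma:6.1}(3), the continuous map $g\mapsto\cL(g)$ takes
finitely many values. So $\fl(g)$ is a constant subspace $\fl$ on $\widetilde{M}_0$.

The left invariant vector fields of $\fl$ are tangent to $\widetilde{M}_0$, and so are their brackets.
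Hence $\fl$ is a subalgebra, and $\widetilde{M}_0$ is open in a coset $g_0L$ of the corresponding connected
Lie subgroup. Put $B=g_0Lg_0^{-1}$ and $\xi_0=(g_0)_*\xi$. Then $\nu^1M$ is open in the orbit $B\xi_0$.
For small $r\neq0$, the orbit of $B$ through the point $y=\exp(r\xi_0)$ is therefore a hypersurface,
with unit normal vector $\phi_r\xi_0$.

It remains to replace $B$ by its closure $\overline{B}$. The commutator subgroup of $\overline{B}$ is
contained in $B$. If a compact connected Lie group acts transitively on a simply connected manifold,
then so does its commutator subgroup (Montgomery \cite{Mo}). Since $B$ is not transitive, neither is
$\overline{B}$. Thus $\overline{B}$ acts with cohomogeneity one, and $By$ is open in $\overline{B}y$.
The orbit $\overline{B}\phi_r\xi_0$ consists of unit normal vectors of the hypersurface $\overline{B}y$,
so it has dimension $\dim\bM-1$. The same is then true of $\overline{B}\xi_0$.
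Hence $\nu^1M$ is open in $\overline{B}\xi_0$. Projecting to $\bM$, we conclude that $M$ is an open part of an
orbit of $\overline{B}$.
\qed

\subsection{Non-resonant angles}\label{sect:6.2}~

\vskip 1mm
\noindent{\bf Proof of Theorem \ref{thm:1.3}}.

Fix $g\in\widetilde{M}$, and choose $\Delta^+$ such that $\alpha(\xi)\geq0$ for all $\alpha\in\Delta^+$.
For $H\in\fa$, let
$$
\tau(H)=\det\big(\cL(g)\ni X\mapsto(e^{-\ad H}X)_\fp\in\fm\cap\fp\big).
$$
Since $M$ is a hypersurface, $\tau(0)\neq0$. For each root $\alpha$ with $\alpha(\xi)>0$, this
determinant has $m_\alpha$ rows of the form $e^{-\varepsilon\alpha(H)}u+e^{\varepsilon\alpha(H)}v$,
with constant rows $u,v$. Therefore
\begin{equation}\label{eqn:6.3}
\tau(H)=\sum_\lambda C_\lambda\,e^{\varepsilon\lambda(H)},
\end{equation}
where $\lambda$ runs over the distinct linear forms
$\sum_{\alpha(\xi)>0}(2j_\alpha-m_\alpha)\alpha$ with $0\leq j_\alpha\leq m_\alpha$.
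Two of these forms agree on $\fa'$ only if their difference is parallel to $\xi$.
Since $\xi$ is not resonant, their restrictions to $\fa'$ are pairwise distinct.

Let $H\in\fa'$ be small. By Proposition \ref{prop:4.3}(3), the point $g\exp(H)\cdot o$ lies on $M$.
For $X\in\cL(g)$, the functions $r\mapsto(e^{-\ad(H+r\xi)}X)_\fp$ represent, in a parallel frame,
the Jacobi fields of the normal variation of $M$ at this point. The remaining tangent directions
give parallel Jacobi fields, by Lemma \ref{lemma:4.1}(1). Hence the mean curvature of $M_r$ along this
normal geodesic is
\begin{equation}\label{eqn:6.4}
\tr A_r=-\frac{d}{dr}\log|\tau(H+r\xi)| .
\end{equation}
Setting $r=0$ and using \eqref{eqn:6.3}, we obtain
$$
\sum_\lambda C_\lambda\big(\varepsilon\lambda(\xi)+h\big)\,e^{\varepsilon\lambda(H)}=0
\qquad\text{for all small }H\in\fa' .
$$
These exponentials are linearly independent. So $\varepsilon\lambda(\xi)=-h$ whenever $C_\lambda\neq0$,
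and $\tau(r\xi)=e^{-hr}\tau(0)$. By \eqref{eqn:6.4}, we have $\tr A_r=h$ along the normal geodesic
determined by $g$. As $g$ was arbitrary, all nearby parallel hypersurfaces have mean curvature $h$.

If $\bM$ were of compact type, then the right hand side of \eqref{eqn:2.2} would be positive,
while the left hand side vanishes. Hence $\bM$ is of noncompact type.
\qed

%========================================
\end{document}
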